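\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Weak Amenability of Higman Groups]{Schur Multipliers and Weak Amenability of Higman Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{claim}{}[section]
\newtheorem{defn}[claim]{Definition}
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{cor}[claim]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We prove that the Higman groups on $n\geq5$ generators are weakly amenable with Cowling--Haagerup constant $1$. More generally, this holds for every group defined by Baumslag--Solitar relations along the edges of a finite graph of girth at least $5$. The proof rests on two permanence theorems for non-proper actions, one for trees and one for square complexes. The case $n=4$ remains open.
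\end{abstract}

\maketitle

\section{Introduction and notations}

This paper shows that the Higman groups with at least five generators are weakly amenable, with the best possible constant.

Weak amenability was introduced by Cowling and Haagerup \cite{CH}; see \cite{Ver} for a survey. It holds for hyperbolic groups \cite{Oz} and, with constant $1$, for groups acting properly on finite-dimensional CAT(0) cube complexes (\cite{GH}, \cite{Mi}). Non-proper actions are much less understood. Exactness passes from the vertex stabilizers to the whole group \cite{GN}, but weak amenability does not: $\Z^2\rtimes SL_2(\Z)$ is an amalgam of two amenable groups and is not weakly amenable \cite{Ha}. The positive results closest to ours concern amalgams of amenable groups over finite subgroups \cite{BP}, free products \cite{RX} and graph products \cite{Re} of groups with constant $1$, and generalized Baumslag--Solitar groups \cite{CV}.

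A natural test case is given by the groups of Higman \cite{Hi},
\[
H_n=\langle\, a_i,\ i\in\Z/n\Z \mid a_{i+1}a_ia_{i+1}^{-1}=a_i^2\,\rangle,\qquad n\geq4;
\]
see \cite{Ma} and \cite{HH} for their geometry and rigidity. They act on CAT(0) square complexes with amenable stabilizers, so they are exact. They have no non-trivial finite quotients, hence no non-trivial finite-dimensional linear representations. Their generators are distorted, so they are not hyperbolic and have no proper action on a CAT(0) cube complex \cite{Hag}. To our knowledge, weak amenability was not known for any of them. One difficulty is that the usual F{\o}lner sets of $\langle a_i,a_{i+1}\rangle$ are exponentially longer in the direction of $a_i$ than in that of $a_{i+1}$, and such lengths cannot be matched around a cycle. We will unroll the cycle, construct multipliers on the resulting group, and bring them back by an average over widely separated scales. This settles the problem for all $n\geq5$. It does not settle it for $H_4$.

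There are four more sections. Section 2 contains three elementary estimates for Schur multipliers. In Section 3 we prove that the constant $1$ passes to a group acting on a tree from its vertex stabilizers, provided the edge stabilizers inject into a quotient with constant $1$. In Section 4 we prove that the constant $1$ is preserved when the cycles of a suitable graph of groups are coned off, provided the graph has girth at least $5$. Section 5 combines the two theorems to obtain the main results, Theorem \ref{main} and Corollary \ref{higman}.

We now fix the notations. All groups are countable and discrete, and $\one[P]$ is $1$ or $0$ according as the statement $P$ is true or false. For a kernel $k:Z\times Z'\lra\mathbb C$, the \emph{Schur norm} $\|k\|$ is the infimum of $\sup_x\|\xi_x\|\sup_y\|\eta_y\|$ over all representations $k(x,y)=\langle\xi_x,\eta_y\rangle$ in a Hilbert space. We will freely use the following facts (see \cite{BO}, Appendix D).
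\begin{enumerate}
\item[(S1)] The Schur norm is submultiplicative for the pointwise product. A positive definite kernel with unit diagonal has norm $1$. For a kernel depending on only one variable, the Schur norm is the supremum norm.
\item[(S2)] For all maps $\alpha,\beta$, the kernel $k(\alpha(x),\beta(y))$ has norm at most $\|k\|$.
\item[(S3)] If $k(x,y)$ vanishes unless $\alpha(x)$ and $\beta(y)$ are defined and equal, then $\|k\|$ is the supremum of the norms of the restrictions of $k$ to the blocks $\alpha^{-1}(c)\times\beta^{-1}(c)$. In particular $\one[\alpha(x)=\beta(y)]$ has norm at most $1$.
\item[(S4)] $\|k\|$ is the supremum of the norms of the restrictions of $k$ to finite sets.
\end{enumerate}
For a function $\varphi$ on a group, $\|\varphi\|$ denotes the norm of the kernel $\varphi(x^{-1}y)$.

\begin{defn}
The \emph{Cowling--Haagerup constant} $\Lambda(G)$ is the infimum of all $C$ for which there exist finitely supported functions on $G$, of norm at most $C$, converging pointwise to $1$. The group $G$ is \emph{weakly amenable} if $\Lambda(G)<\infty$.
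\end{defn}

Amenable groups have constant $1$. By (S2) and (S3), the condition $\Lambda=1$ passes to subgroups and to increasing unions. Multipliers of norm $1$ that are close to $1$ at the identity are close to positive definite kernels, a fact exploited in \cite{RX}. We need it in the following form.

\begin{prop}\label{regular}
Suppose that $\Lambda(G)=1$, $F\subset G$ is finite and $\delta>0$. Then there is a finitely supported $\varphi$ on $G$, with $\|\varphi\|\leq1$ and $|\varphi-1|\leq\delta$ on $F$, such that:
\begin{enumerate}
\item[(i)] the kernel $\varphi(x^{-1}y)$ is within $\delta$, in Schur norm, of a positive definite kernel with unit diagonal;
\item[(ii)] for any set $Z$ and any maps $\alpha,\beta:Z\lra G$ and $s,t:Z\lra F\cup\{1\}$,
\[
\bigl\|\varphi\bigl(s(x)^{-1}\alpha(x)^{-1}\beta(y)t(y)\bigr)-\varphi\bigl(\alpha(x)^{-1}\beta(y)\bigr)\bigr\|\leq\delta .
\]
\end{enumerate}
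Such a function will be called \emph{$(F,\delta)$-regular}.
\end{prop}

\begin{proof}
Let $\eps>0$. After rescaling, we find a finitely supported $\varphi$ with $\|\varphi\|<1$ and $|\varphi-1|\leq\eps$ on $F\cup\{1\}$. Write $\varphi(x^{-1}y)=\langle\xi_x,\eta_y\rangle$ with vectors of norm at most $1$. Adding one new orthogonal direction to the $\xi_x$ and another to the $\eta_y$, we may suppose that all are unit vectors. For $s\in F\cup\{1\}$,
\[
\|\xi_x-\eta_{xs}\|^2=2-2\operatorname{Re}\varphi(s)\leq2\eps .
\]
Hence $\varphi(x^{-1}y)$ is within $\sqrt{2\eps}$ of the kernel $\langle\xi_x,\xi_y\rangle$. Also $\|\xi_{xs}-\xi_x\|$ and $\|\eta_{xs}-\eta_x\|$ are at most $2\sqrt{2\eps}$, so the norm in (ii) is at most $4\sqrt{2\eps}$. It suffices to take $\eps$ small.
\end{proof}

\section{Schur multipliers: averaging and localization}

The first estimate says that errors which occur at few scales in each row disappear after averaging.

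\begin{lemma}\label{average}
Let $k_1,\dots,k_N$ be kernels of norm at most $C$. Suppose that for each $x$ at most $M$ of the rows $k_r(x,\cdot)$ are non-zero. Then
\[
\Bigl\|\frac1N\sum_{r=1}^Nk_r\Bigr\|\leq C\sqrt{M/N}.
\]
The same holds with columns in place of rows.
\end{lemma}

\begin{proof}
For $C'>C$, write $k_r(x,y)=\langle\xi^r_x,\eta^r_y\rangle$ with $\|\xi^r_x\|\leq C'$ and $\|\eta^r_y\|\leq1$, taking $\xi^r_x=0$ when the row vanishes. The vectors $N^{-1/2}\bigoplus_r\xi^r_x$ and $N^{-1/2}\bigoplus_r\eta^r_y$ represent the average, and have norms at most $C'\sqrt{M/N}$ and $1$.
\end{proof}

Let $T$ be a rooted tree with distance $d$. We write $v^{(a)}$ for the $a$-th ancestor of a vertex $v$, when it exists. Let $\one_{a,b}(v,w)$ be $1$ if the paths from $v$ and $w$ to the root first meet at $v^{(a)}=w^{(b)}$, and $0$ otherwise. Then
\[
\one_{a,b}(v,w)=\one[v^{(a)}=w^{(b)}]-\one[v^{(a-1)}=w^{(b-1)}],
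\]
where the second term is omitted if $ab=0$. Thus $\|\one_{a,b}\|\leq2$, and we recover a well-known fact (see \cite{BP}).

\begin{lemma}\label{radial}
For all $R$ and $\eps>0$ there is a finitely supported $\theta:\mathbb N\lra[0,1]$ such that $\theta\geq1-\eps$ on $[0,R]$ and $\|\theta\circ d\|\leq1+\eps$ on every tree.
\end{lemma}

\begin{proof}
For $0<t<1$ the kernel $t^d$ is positive definite, and $\one[d=m]=\sum_{a+b=m}\one_{a,b}$. So $\theta(m)=t^m\one[m\leq L]$ satisfies $\|\theta\circ d\|\leq1+\sum_{m>L}2(m+1)t^m$. Take $t$ close to $1$ and then $L$ large.
\end{proof}

The last estimate is an analogue for Schur norms of the operator norm localization of \cite{CTWY}. The trees are not assumed to be locally finite.

\begin{lemma}\label{local}
Let $Z$ be a set with maps to $\nu$ trees, and let $d$ be the sum of the $\nu$ induced pseudo-distances. For all $L\in\mathbb N$ and $\eps>0$ there is an integer $D$ such that every kernel $k$ on $Z$ that vanishes for $d(x,y)>L$ satisfies
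\[
\|k\|\leq(1+\eps)\sup\bigl\{\|k_{|B\times B}\| : B\subset Z,\ \operatorname{diam}B\leq D\bigr\}.
\]
\end{lemma}

\begin{proof}
By (S4) we may suppose that $Z$ is finite, so that $\|k\|<\infty$. Root the trees and fix an integer $M$. For $u\in\Z/M\Z$, delete from each tree all edges between depths $j$ and $j+1$ with $j\equiv u$. The components induce a partition of $Z$ into sets of diameter at most $D=2\nu M$. Let $P_u$ be the indicator kernel of this equivalence relation.

By (S3), $\|kP_u\|$ is at most the supremum in the statement. The kernel $k(1-P_u)$ has norm at most $2\|k\|$. Its row at $x$ is non-zero only if some path of length at most $L$, starting at an image of $x$, contains a deleted edge. This happens for at most $2\nu L$ values of $u$. Averaging over $u$ and using Lemma \ref{average}, we obtain
\[
\|k\|\leq\sup_B\|k_{|B\times B}\|+2\|k\|\sqrt{2\nu L/M},
\]
which gives the conclusion for $M$ large.
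\end{proof}

\section{Weak amenability: the tree case}

Ricard and Xu \cite{RX} proved that the condition $\Lambda=1$ is preserved by free products. In this section we extend their theorem to certain actions with infinite edge stabilizers.

\begin{thm}\label{tree}
Let $G$ act without inversions on a tree $T$, and let $\rho:G\lra Q$ be a homomorphism which is injective on every edge stabilizer. If $\Lambda(Q)=1$ and $\Lambda(G_v)=1$ for every vertex $v$, then $\Lambda(G)=1$.
\end{thm}

The proof needs two lemmas. The first uses the fact that a weakly amenable group $Q$ is exact, in the following form (see \cite{BO}, Sections 5.1 and 12.4). For every finite $S_0\subset Q$ and $\delta>0$, there are a finite $S\subset Q$ and non-negative unit vectors $\zeta_q\in\ell^2(Q)$ such that
\begin{equation}\label{propA}
\operatorname{supp}\zeta_q\subset qS,\qquad\langle\zeta_q,\zeta_{qs}\rangle\geq1-\delta\qquad(q\in Q,\ s\in S_0).
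\end{equation}

\begin{lemma}\label{family}
Let $\rho:G\lra Q$ be a homomorphism, with $\Lambda(Q)=1$. Suppose that for all finite $F\subset G$, $S\subset Q$ and all $\delta>0$ there are kernels $(k_q)_{q\in Q}$ on $G$ such that:
\begin{enumerate}
\item[(i)] $k_{\rho(g)q}(gx,gy)=k_q(x,y)$ for all $g\in G$;
\item[(ii)] $\|k_q\|\leq1+\delta$ and $\|k_{qs}-k_q\|\leq\delta$ for $q\in Q$, $s\in S$;
\item[(iii)] $|k_1(1,g)-1|\leq\delta$ for $g\in F$;
\item[(iv)] $k_1(1,\cdot)$ has finite support on each fiber of $\rho$.
\end{enumerate}
Then $\Lambda(G)=1$.
\end{lemma}

\begin{proof}
Fix a finite $F\subset G$ and $0<\eps<1$. Let $\psi$ be $(\rho(F),\eps)$-regular on $Q$, with support $S_0$, and put $\delta=\eps/(1+\sum_s|\psi(s)|)$. Choose $S$ and $\zeta$ as in (\ref{propA}), and then $(k_q)$. By (i), the formula
\[
\Phi(x^{-1}y)=\psi\bigl(\rho(x^{-1}y)\bigr)\,k_{\rho(x)}(x,y)
\]
defines a function on $G$. It is finitely supported and within $3\eps$ of $1$ on $F$.

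The kernel $K(x,y)=\sum_q\zeta_{\rho(x)}(q)\zeta_{\rho(y)}(q)k_q(x,y)$ has norm at most $1+\delta$, as one sees by taking weighted direct sums of the vectors representing the $k_q$. Moreover,
\[
\Phi(x^{-1}y)-\psi\bigl(\rho(x^{-1}y)\bigr)K(x,y)=\sum_{s\in S_0}\psi(s)\,\one[\rho(x)s=\rho(y)]\,(k_{\rho(x)}-K)(x,y).
\]
On the block $\rho(x)=p$, $\rho(y)=ps$, the last factor equals
\[
\bigl(1-\langle\zeta_p,\zeta_{ps}\rangle\bigr)k_p+\sum_{q\in pS}\zeta_p(q)\zeta_{ps}(q)(k_p-k_q),
\]
which has norm at most $3\delta$. By (S3), $\|\Phi\|\leq1+4\eps$.
\end{proof}

As a consequence we obtain a known special case of permanence under amenable quotients (see \cite{Jo}).

\begin{cor}\label{cyclic}
If $\rho:G\lra\Z$ is a homomorphism and $\Lambda(\ker\rho)=1$, then $\Lambda(G)=1$.
\end{cor}

\begin{proof}
We may suppose that $\rho(t)=1$ for some $t\in G$. Write $x=n_xt^{\rho(x)}$ and put
\[
k_q(x,y)=\frac1M\sum_{j=q+1}^{q+M}\varphi(t^{-j}n_x^{-1}n_yt^j),\qquad q\in\Z .
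\]
Lemma \ref{family} applies if we first take $M$ large and then take $\varphi$ regular for a sufficiently large finite subset of $\ker\rho$.
\end{proof}

The second lemma is a version for kernels of the estimates on words of bounded length in \cite{RX}. Let $G$ act on a tree $T$ with a base vertex $o$. By a \emph{system of weights} we mean numbers $\chi_e\in[0,1]$, indexed by the edges, together with kernels $\kappa_v$ on $G$ of norm at most $1$, indexed by the vertices. We require that $\kappa_v(x,y)$ be unchanged when $x$ is replaced by $x'$ with $xo$ and $x'o$ in the same component of $T\setminus\{v\}$, and likewise for $y$. Put
\[
\Pi(x,y)=\prod_e\chi_e\prod_v\kappa_v(x,y),
\]
where $e$ and $v$ run over the edges and the vertices of the geodesic from $xo$ to $yo$.

\begin{lemma}\label{product}
If two systems of weights satisfy $|\chi_e-\chi'_e|\leq\delta$ and $\|\kappa_v-\kappa'_v\|\leq\delta$ for all $e,v$, then
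\[
\bigl\|\one[d(xo,yo)\leq L]\,(\Pi-\Pi')\bigr\|\leq C_L\delta,\qquad C_L=2(L+1)^2(2L+1).
\]
\end{lemma}

\begin{proof}
Root $T$ at $o$, fix $a,b$ with $a+b\leq L$, and consider the pairs with $\one_{a,b}(xo,yo)=1$. Each edge factor depends only on $x$ or only on $y$. If $v=(xo)^{(j)}$ with $j<a$, then $yo$ and $o$ lie in the same component of $T\setminus\{v\}$, so $\kappa_v(x,y)=\kappa_v(x,1)$ depends only on $x$. The vertices $(yo)^{(j)}$ with $j<b$ are treated similarly. The remaining factor is
\[
\one[(xo)^{(a)}=(yo)^{(b)}]\,\kappa_{(xo)^{(a)}}(x,y),
\]
to which (S3) applies. Thus $\one_{a,b}\Pi$ is the product of $\one_{a,b}$ with at most $2L+1$ kernels of norm at most $1$. Each of them changes by at most $\delta$ when we pass to the second system. Summing over $a,b$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Choose representatives for the orbits of vertices, and let $o$ be one of them. Write $\bar v$ for the representative of $v$, and $P_v=\{g\in G:g\bar v=v\}$, which is a left coset of $G_{\bar v}$.

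The group $G$ acts on the triples $(q,v,e)$, with $q\in Q$ and $e$ an edge at $v$, by $g(q,v,e)=(\rho(g)q,gv,ge)$. The hypothesis on $\rho$ says that this action is free. Hence we can choose elements $f(q,v,e)\in P_v$ such that
\[
f(\rho(g)q,gv,ge)=g\,f(q,v,e).
\]
Define $\pi^q_v:G\lra P_v$ as follows. If $xo=v$, let $\pi^q_v(x)=x$. Otherwise let $\pi^q_v(x)=f(q,v,e)$, where $e$ is the first edge of the geodesic from $v$ to $xo$.

We will verify the hypothesis of Lemma \ref{family}. Fix finite sets $F\subset G$ and $S=S^{-1}\subset Q$, and $0<\eps<1$. Take $\theta$ from Lemma \ref{radial} with $R=\max_{g\in F}d(o,go)$, and suppose that it is supported in $[0,L]$. Let $\delta>0$.

The group $Q$ acts on the right on $\Omega=G\backslash(Q\times E(T))$. Let $\Omega_0$ be the finite set of classes of the pairs $(1,e)$, with $e$ on a geodesic from $o$ to $Fo$. Put
\[
\chi=\max\bigl(0,\,1-\delta\operatorname{dist}(\cdot,\Omega_0)\bigr),
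\]
where the distance, possibly infinite, is taken in the Schreier graph of $S$. Then $\chi$ is finitely supported on $\Omega$, and $|\chi(qs,e)-\chi(q,e)|\leq\delta$ for $s\in S$.

Let $F'\subset G$ consist of the elements
\[
\pi^1_v(1)^{-1}\pi^1_v(g)\qquad(g\in F,\ v\text{ on the geodesic from $o$ to $go$})
\]
and
\[
f(q,v,e)^{-1}f(qs,v,e)\qquad(s\in S,\ \chi(qs,e)\neq0).
\]
The latter depend only on $s$ and on the orbit of $(q,v,e)$, so $F'$ is finite. For each $\bar v$ choose an $(F'\cap G_{\bar v},\delta)$-regular function $\varphi_{\bar v}$ on $G_{\bar v}$. Let $\Pi_q$ be the kernel given by the weights
\[
\chi_e=\chi(q,e),\qquad\kappa_v(x,y)=\varphi_{\bar v}\bigl(\pi^q_v(x)^{-1}\pi^q_v(y)\bigr),
\]
and put $k_q(x,y)=\theta(d(xo,yo))\,\Pi_q(x,y)$. Condition (i) of Lemma \ref{family} holds by construction, and
\begin{equation}\label{e1}
|k_1(1,g)-1|\leq\eps+(L+1)\delta\qquad(g\in F).
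\end{equation}

By Proposition \ref{regular}(i), each $\kappa_v$ is within $\delta$ of a positive definite kernel $\kappa'_v$ with unit diagonal which factors through $\pi^q_v$. If $v$ is not on the geodesic from $xo$ to $yo$, then $\pi^q_v(x)=\pi^q_v(y)$, so $\kappa'_v(x,y)=1$. Also, the kernel equal to $\chi_e$ when $e$ separates $xo$ from $yo$, and to $1$ otherwise, is positive definite. The kernel $\Pi'$ given by $(\chi_e,\kappa'_v)$ is therefore a product, over all the edges and vertices of $T$, of positive definite kernels with unit diagonal. So $\|\Pi'\|=1$, and Lemma \ref{product} gives
\begin{equation}\label{e2}
\|k_q\|\leq(1+\eps)(1+C_L\delta).
\end{equation}

Let $s\in S$. The element $f(qs,v,e)$ enters the formula for $\Pi_{qs}(x,y)$ only if $e$ lies on the geodesic from $xo$ to $yo$. Hence, whenever $\chi(qs,e)=0$, we may replace it by $f(q,v,e)$ without changing $\Pi_{qs}$. After this replacement, $\pi^{qs}_v(x)\in\pi^q_v(x)(F'\cup\{1\})$ for all $v$ and $x$. Proposition \ref{regular}(ii) and Lemma \ref{product} give
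\begin{equation}\label{e3}
\|k_{qs}-k_q\|\leq(1+\eps)C_L\delta .
\end{equation}

Finally, suppose that $k_1(1,y)\neq0$. Let $v_0=o,e_1,v_1,\dots,e_m,v_m=yo$ be the geodesic, so that $m\leq L$. Given $e_1,\dots,e_j$, the element $\pi^1_{v_j}(1)$ is known, so there are finitely many possibilities for $\pi^1_{v_j}(y)$. If $j=m$, this element is $y$. If $j<m$, it is $f(1,v_j,e_{j+1})$. In that case the triple $(1,v_j,e_{j+1})$ lies in one of finitely many orbits, because $\chi(1,e_{j+1})\neq0$, and $f$ is injective on each orbit. So there are finitely many possibilities for $e_{j+1}$. By induction, $k_1(1,\cdot)$ is finitely supported.

Taking $\eps$ small and then $\delta$ small in (\ref{e1})--(\ref{e3}), we conclude by Lemma \ref{family}.
\end{proof}

\section{Weak amenability: the square complex case}

\subsection{Preliminaries}

Let $\Gamma$ be a finite connected simplicial graph with $\nu\geq2$ vertices, and let $\Gamma'$ be its barycentric subdivision. The groups in the next definition are of the type studied by Pride \cite{Pr}.

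\begin{defn}\label{system}
A \emph{system of groups} $\cG$ over $\Gamma$ consists of a group $A_i$ for each vertex $i$, and of a group $B_{ij}=B_{ji}$ for each edge $ij$, containing $A_i$ and $A_j$ as subgroups with $A_i\cap A_j=\{1\}$. We denote by $G(\cG)$ the direct limit of these inclusions. We denote by $\pi_1(\cG)$ the fundamental group of the graph of groups over $\Gamma'$ with vertex groups $A_i$ and $B_{ij}$, and with group $A_i$ on the edge from $i$ to the midpoint of $ij$.
\end{defn}

Thus $G(\cG)$ is obtained from $\pi_1(\cG)$ by killing the stable letters. When $B_{ij}=A_i\times A_j$ it is a graph product, and Reckwerdt \cite{Re} proved that it has constant $1$ if all the $A_i$ do. Our aim is the following theorem, in which the $B_{ij}$ are arbitrary.

\begin{thm}\label{square}
If $\Gamma$ has no cycle of length $3$ or $4$ and $\Lambda(\pi_1(\cG))=1$, then $\Lambda(G(\cG))=1$.
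\end{thm}

For the rest of the section $\Gamma$ is as in the theorem and $G=G(\cG)$. The cone over $\Gamma'$ is a union of squares, one for each edge of $\Gamma$, and $\cG$ is a simple complex of groups over it, with trivial group at the cone point. The links in the local developments are $\Gamma$, complete bipartite graphs, and the bipartite coset graphs of $B_{ij}$ with respect to $A_i$ and $A_j$. The latter have no double edges, since $A_i\cap A_j=\{1\}$. So all links have girth at least $4$, and the complex of groups is non-positively curved.

By \cite{BH}, Chapter II.12 (in particular Theorem 12.28), the groups $A_i$ and $B_{ij}$ embed in $G$, and the development $X$ is a CAT(0) square complex. Its vertices are the elements $g\in G$ and the cosets $gA_i$, $gB_{ij}$ (cosets of different types being regarded as different). Its squares are
\begin{equation}\label{sq}
(g,\ gA_i,\ gB_{ij},\ gA_j).
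\end{equation}

Let $d$ be the distance in the $1$-skeleton of $X$, and let $I(v,w)$ be the set of vertices on geodesics from $v$ to $w$. We use the following standard facts about CAT(0) cube complexes (see \cite{Sa}, \cite{Ch}).
\begin{enumerate}
\item[(C1)] A geodesic crosses exactly the hyperplanes separating its endpoints, once each. Two geodesics with the same endpoints are related by a sequence of moves, each replacing two consecutive sides of a square by the other two.
\item[(C2)] Two edges at $v$ whose hyperplanes both separate $v$ from a vertex $w$ span a square.
\item[(C3)] Any three vertices $u,v,w$ have a median $m\in I(v,w)$, which satisfies $I(u,v)\cap I(u,w)=I(u,m)$. A hyperplane separates $u$ from $m$ if and only if it separates $u$ from both $v$ and $w$.
\item[(C4)] The convex hull of a finite set of vertices is finite. A non-empty convex set $U$ has a unique vertex nearest to a given vertex $u$, and it lies in $I(u,v)$ for every $v\in U$.
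\end{enumerate}

Label the edges $(g,gA_i)$ and $(gA_j,gB_{ij})$ by $i$. Opposite sides of a square have the same label, and adjacent sides have different labels. So the hyperplanes with label $i$ are pairwise disjoint and are dual to a tree. If $d_i$ is the induced pseudo-distance on the vertices of $X$, then $d_i$ is $G$-invariant and $d=\sum_id_i$.

Let $Y$ be the subgraph of $X$ spanned by the vertices $gA_i$ and $gB_{ij}$. It is connected, being the union of the translates $g\Gamma'$, and its quotient graph of groups is the one in Definition \ref{system}. Fix a vertex $b=A_{i_0}$ of $\Gamma'\subset Y$. Let $\tG$ be the group of pairs $(g,c)$, where $g\in G$ and $c$ is a homotopy class of paths in $Y$ from $b$ to $gb$, with the product
\[
(g,c)(g',c')=(gg',\,c\cdot gc').
\]
It acts on the universal cover of $Y$ with the same quotient graph of groups, so $\tG\cong\pi_1(\cG)$ (see \cite{Se}, Section I.5.4).

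We write $\bar\alpha$ for the reverse of a path $\alpha$. For each vertex $z$ of $Y$ fix a path $c_z$ from $b$ to $z$. Given $x\in G$ and a path $\alpha$ from $xb$ to $z$, put $[x,\alpha]=(x,c_z\bar\alpha)\in\tG$. If $\alpha$ and $\beta$ have the same endpoint, then
\begin{equation}\label{quot}
[x,\alpha]^{-1}[y,\beta]=\bigl(x^{-1}y,\ x^{-1}(\alpha\bar\beta)\bigr).
\end{equation}

\subsection{Lifting geodesics}

Consider an edge path in $X$, and choose a spanning tree $R(g)$ of $\Gamma$ for each of its vertices $g\in G$. Replace each edge $(g,gA_i)$ by the path from $gb$ to $gA_i$ in the subdivided tree $gR(g)\subset g\Gamma'$, and keep the edges that lie in $Y$. We call the resulting path in $Y$ a \emph{detour}. Its length is at most $2\nu$ times the original length, and its endpoints do not depend on the trees. If all the vertices of the original path lie in a finite set $U$, then the detour lies in the finite graph
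\[
Y(U)=(\text{the subgraph of $Y$ spanned by }U\cap Y)\ \cup\bigcup_{g\in U\cap G}g\Gamma' .
\]

A set $J$ of at most four vertices of $\Gamma$ spans a forest. For each such $J$, fix a spanning tree $R_J$ of $\Gamma$ containing this forest. For $x,y\in G$ and $g\in G\cap I(x,y)$, put
\[
J_{x,y}(g)=\{i:\text{the hyperplane dual to $(g,gA_i)$ separates $x$ from $y$}\}.
\]
Each of these hyperplanes separates $g$ from $x$ or from $y$. By (C2), $J_{x,y}(g)$ is a union of two cliques of $\Gamma$, so it has at most four elements. The \emph{$(x,y)$-detour} of a path in $I(x,y)$ is the detour defined by the trees $R(g)=R_{J_{x,y}(g)}$.

\begin{lemma}\label{section}
The $(x,y)$-detours of all geodesics from $x$ to $y$ lie in a single homotopy class $c_{x,y}$. Consequently
\[
\sigma(x^{-1}y)=\bigl(x^{-1}y,\ x^{-1}c_{x,y}\bigr)
\]
defines an injective map $\sigma:G\lra\tG$.
\end{lemma}

\begin{proof}
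By (C1) it suffices to compare two geodesics that differ across a square (\ref{sq}). Then $g\in I(x,y)$, and both hyperplanes of the square separate $x$ from $y$. So $i,j\in J_{x,y}(g)$, and the edge $ij$ belongs to $R(g)$. The detour of the boundary of the square is then a loop in the tree $gR(g)$, hence is null-homotopic. The construction is $G$-equivariant, so $\sigma$ is well defined.
\end{proof}

The map $\sigma$ is not a homomorphism in general, but on bounded sets it behaves like one on each of boundedly many pieces. Decompositions according to the position of the median are used in a similar way in \cite{Mi} and \cite{Oz}.

Fix a geodesic $\gamma(v,w)$ for every pair of vertices of $X$, and put
\[
G_D=\{x\in G:d(1,x)\leq D\}.
\]
For $x,y\in G_D$, let $m(x,y)$ be the median of $1,x,y$. Let $\alpha(x,y)$ and $\beta(x,y)$ be the $(x,y)$-detours of $\gamma(x,m(x,y))$ and $\gamma(y,m(x,y))$. Then $c_{x,y}$ is the class of $\alpha\bar\beta$.

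\begin{lemma}\label{pieces}
For every $D$ there is a finite partition $\mathcal P$ of $G_D\times G_D$ such that:
\begin{enumerate}
\item[(i)] $C:=\sum_{P\in\mathcal P}\|\one_P\|$ is finite;
\item[(ii)] on each $P\in\mathcal P$, the pair $(m(x,y),\alpha(x,y))$ is a function of $x$ alone, and the pair $(m(x,y),\beta(x,y))$ is a function of $y$ alone.
\end{enumerate}
In particular, for every function $\varphi$ on $\tG$, the kernel $\varphi(\sigma(x^{-1}y))$ has norm at most $C\|\varphi\|$ on $G_D\times G_D$.
\end{lemma}

\begin{proof}
Let $\cH_x$ be the set of hyperplanes separating $x$ from $1$. Let $\cH_x^+$ be the union of $\cH_x$ with the set of hyperplanes dual to the edges $(g,gA_i)$, for $g\in G\cap I(1,x)$ and all $i$. We have $|\cH_x|\leq D$ and $|I(1,x)|\leq2^D$, so $|\cH_x^+|\leq n:=D+\nu2^D$. List its elements, with repetitions if needed, as $h_1(x),\dots,h_n(x)$.

Let $\mathcal P$ be the partition according to the values of the $2n$ kernels
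\[
\one[h_a(x)\in\cH_y],\qquad\one[h_a(y)\in\cH_x]\qquad(1\leq a\leq n).
\]
Each of them is the inner product of a basis vector with the indicator of a set of size at most $D$, so it has norm at most $\sqrt D$. Hence $C\leq4^n(1+\sqrt D)^{2n}$.

The point $x$ and the piece containing $(x,y)$ determine $\cH_x^+\cap\cH_y$. They therefore determine $\cH_x\cap\cH_y$, and with it $m(x,y)$, by (C3). They also determine which elements of $\cH_x^+$ separate $x$ from $y$. Since $\gamma(x,m(x,y))$ lies in $I(1,x)$, this gives the sets $J_{x,y}(g)$ along it, and hence $\alpha(x,y)$. The argument for $y$ is the same.

By (\ref{quot}), $\sigma(x^{-1}y)=[x,\alpha(x,y)]^{-1}[y,\beta(x,y)]$. The last assertion follows by applying (S2) on each piece.
\end{proof}

\subsection{Averaging over scales}

The constant in Lemma \ref{pieces} grows with $D$. The next proposition removes it.

\begin{prop}\label{scales}
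Suppose that $\Lambda(\tG)=1$. For every finite $F\subset G$, every $D$ and every $\eps>0$, there is a finitely supported function $\Psi$ on $G$ such that $|\Psi-1|\leq\eps$ on $F$ and the kernel $\Psi(x^{-1}y)$ has norm at most $1+\eps$ on $G_D\times G_D$.
\end{prop}

\begin{proof}
Let $\mathcal P$ and $C$ be as in Lemma \ref{pieces}, and let $\delta>0$. We define inductively finite convex sets $U_1\subset U_2\subset\cdots$ of vertices of $X$ and functions $\varphi_r$ on $\tG$, starting from $U_1=\{1\}$.

Given $U_r$, let $F_r\subset\tG$ be the finite set consisting of $\sigma(F)$ and of all $(1,c)$, where $c$ is a loop at $b$ in $Y(U_r)$ of length at most $6\nu D$. Choose an $(F_r,\delta)$-regular function $\varphi_r$. Let $E_r\subset G$ be a finite symmetric set containing $1$ and the support of $\varphi_r\circ\sigma$, and let $U_{r+1}$ be the convex hull of $E_rU_r$. Put
\[
K_r(x,y)=\varphi_r\bigl(\sigma(x^{-1}y)\bigr),\qquad x,y\in G_D .
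\]
By Lemma \ref{pieces}, $\|K_r\|\leq C$ for all $r$.

For $x\in G_D$, let $\mu_r(x)$ be the vertex of $xU_r$ nearest to $1$. Call $x$ \emph{$r$-stable} if $\mu_r(x)=\mu_{r+1}(x)$. By (C4), the distance $d(1,\mu_r(x))$ drops whenever $\mu_r(x)$ changes. So each $x\in G_D$ fails to be $r$-stable for at most $D$ values of $r$. We claim that
\begin{equation}\label{stable}
K_r\text{ has norm at most }1+C\delta\text{ on the set of $r$-stable points.}
\end{equation}

Let $x,y$ be $r$-stable, with $K_r(x,y)\neq0$. Then $x^{-1}y\in E_r$, so $yU_r\subset xU_{r+1}$ and $xU_r\subset yU_{r+1}$. The first inclusion gives
\[
d(1,\mu_r(y))\geq d(1,\mu_{r+1}(x))=d(1,\mu_r(x)),
\]
with equality only if $\mu_r(y)=\mu_r(x)$. The second inclusion gives the opposite inequality. So, on $r$-stable points, $K_r(x,y)$ vanishes unless $\mu_r(x)=\mu_r(y)$.

Fix a spanning tree of $\Gamma$, and let $\lambda(v,w)$ be the detour of $\gamma(v,w)$ that uses this tree at every vertex. Put
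\[
\lambda_x=\lambda(x,\mu_r(x)),\qquad\tilde x=[x,\lambda_x]\in\tG .
\]
Suppose now that $\mu_r(x)=\mu_r(y)=\mu$, and write $m,\alpha,\beta$ for $m(x,y),\alpha(x,y),\beta(x,y)$. By (C4) and (C3), $\mu\in I(1,x)\cap I(1,y)=I(1,m)$. Hence $m$ lies in $I(x,\mu)\subset xU_r$ and in $I(y,\mu)\subset yU_r$.

With $\lambda=\lambda(m,\mu)$, the loop $\lambda_x\bar\lambda\bar\alpha$ therefore lies in $xY(U_r)$, and the loop $\lambda_y\bar\lambda\bar\beta$ lies in $yY(U_r)$. Each consists of three detours of paths of length at most $D$. So the elements
\[
s=\bigl(1,\ x^{-1}(\lambda_x\bar\lambda\bar\alpha)\bigr),\qquad t=\bigl(1,\ y^{-1}(\lambda_y\bar\lambda\bar\beta)\bigr)
\]
belong to $F_r$. Since $\alpha\bar\beta$ is homotopic to $(\alpha\lambda\bar\lambda_x)(\lambda_x\bar\lambda_y)(\lambda_y\bar\lambda\bar\beta)$, formula (\ref{quot}) gives
\[
\sigma(x^{-1}y)=s^{-1}\,\tilde x^{-1}\tilde y\,t .
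\]

By Lemma \ref{pieces}(ii), on each $P\in\mathcal P$ we have $s=s_P(x)$ and $t=t_P(y)$ for some maps $s_P,t_P$ with values in $F_r$; we set them equal to $1$ where they are not otherwise defined. On $r$-stable points we thus have
\[
K_r(x,y)=\one[\mu_r(x)=\mu_r(y)]\sum_{P\in\mathcal P}\one_P(x,y)\,\varphi_r\bigl(s_P(x)^{-1}\tilde x^{-1}\tilde y\,t_P(y)\bigr).
\]
By Proposition \ref{regular}(ii), this kernel is within $C\delta$ of $\one[\mu_r(x)=\mu_r(y)]\,\varphi_r(\tilde x^{-1}\tilde y)$, which has norm at most $1$. This proves (\ref{stable}).

Let $e_r$ be the indicator of the $r$-stable points, and write
\[
K_r=e_r(x)e_r(y)K_r+(1-e_r(x))K_r+e_r(x)(1-e_r(y))K_r .
\]
We apply (\ref{stable}) to the first term and Lemma \ref{average} to the other two, and obtain
\[
\Bigl\|\frac1N\sum_{r=1}^NK_r\Bigr\|\leq1+C\delta+2C\sqrt{D/N}.
\]
So $\Psi=\frac1N\sum_{r=1}^N\varphi_r\circ\sigma$ has the required properties for $\delta$ small and $N$ large.
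\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Fix a finite $F\subset G$ and $\eps>0$. Take $\theta$ from Lemma \ref{radial} with $R=\max_{g\in F}d(1,g)$, and put
\[
\Theta(g)=\prod_i\theta\bigl(d_i(1,g)\bigr).
\]
Then $\|\Theta\|\leq(1+\eps)^\nu$, and there is $L$ such that $\Theta(g)=0$ for $d(1,g)>L$. Let $D$ be given by Lemma \ref{local} for this $L$, let $\Psi$ be given by Proposition \ref{scales}, and put $\Phi=\Theta\Psi$.

The function $\Phi$ is finitely supported, and $|\Phi-1|\leq(\nu+1)\eps$ on $F$. Every subset of $G$ of diameter at most $D$ has a left translate contained in $G_D$. Hence Lemma \ref{local} gives $\|\Phi\|\leq(1+\eps)^{\nu+2}$.
\end{proof}

\section{Graphs of Baumslag--Solitar groups and the Higman groups}

\subsection{Unrolling the cycles}

Let $\Gamma$ be a finite connected simplicial graph in which each edge $e$ carries an orientation and two non-zero integers $p_e,q_e$. Define a system of groups $\cG_\Gamma$ by $A_i=\langle a_i\rangle\cong\Z$ and, for $e$ oriented from $j$ to $i$,
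\[
B_{ij}=\langle\,a_i,a_j\mid a_ja_i^{p_e}a_j^{-1}=a_i^{q_e}\,\rangle .
\]
The retraction onto $A_j$ that kills $a_i$ shows that $A_i\cap A_j=\{1\}$. If $\Gamma$ is a single vertex, $\pi_1(\cG_\Gamma)$ means $\Z$.

\begin{prop}\label{unroll}
For every such $\Gamma$ we have $\Lambda(\pi_1(\cG_\Gamma))=1$.
\end{prop}

\begin{proof}
Suppose first that $\Gamma$ has no oriented cycle. We argue by induction on the number of vertices, the case of one vertex being trivial.

Choose a vertex $i$ with no outgoing edge, and let $\Gamma_1,\dots,\Gamma_l$ be the components of the graph obtained by deleting $i$. The amalgam over $A_i$ of the groups $B_{ij}$ is
\[
M=\langle\,a_i,\ t_e\ (e\ni i)\mid t_ea_i^{p_e}t_e^{-1}=a_i^{q_e}\,\rangle .
\]
It acts on a tree whose vertex stabilizers are the conjugates of $A_i$. These inject into the solvable group of affine maps of $\mathbb Q$, via $a_i\mapsto(z\mapsto z+1)$ and $t_e\mapsto(z\mapsto q_ez/p_e)$. So $\Lambda(M)=1$ by Theorem \ref{tree}; this case is due to Cornulier and Valette \cite{CV}.

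Collapsing subgraphs of $\Gamma'$, we see that $\pi_1(\cG_\Gamma)$ is the fundamental group of a graph of groups with vertex groups
\[
M,\ \pi_1(\cG_{\Gamma_1}),\ \dots,\ \pi_1(\cG_{\Gamma_l}),
\]
and with an edge identifying $t_e$ with $a_j$ for each edge $e=ij$. All these vertex groups have constant $1$.

Let $Q$ be the quotient of $\pi_1(\cG_\Gamma)$ by the normal closure of $a_i$. Passing to $Q$ replaces $M$ by the free group on the $t_e$. So $Q$ is the free product of the groups $\pi_1(\cG_{\Gamma_k})$ and of a free group, and $\Lambda(Q)=1$ by \cite{RX}. The edge groups $\langle a_j\rangle$ inject into $Q$, and Theorem \ref{tree} completes the induction.

For general $\Gamma$, let $\rho:\pi_1(\cG_\Gamma)\lra\pi_1(\Gamma)\lra\Z$ count the edges of a loop with signs given by their orientations. The kernel of $\rho$ is the fundamental group of the graph of groups pulled back to the corresponding connected cover $\widehat\Gamma$ of $\Gamma$. Every loop in $\widehat\Gamma$ has signed count zero, so $\widehat\Gamma$ has no oriented cycle. Now $\ker\rho$ is an increasing union of groups $\pi_1(\cG_\Delta)$, with $\Delta\subset\widehat\Gamma$ finite and connected. By the first part, $\Lambda(\ker\rho)=1$, and Corollary \ref{cyclic} applies.
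\end{proof}

\subsection{Main results}

\begin{thm}\label{main}
Let $\Gamma$ be a finite oriented simplicial graph whose underlying graph has no cycle of length $3$ or $4$, and let $p_e,q_e$ be non-zero integers. Then the group
\[
G=\bigl\langle\,a_i\ (i\in V(\Gamma))\ \bigm|\ a_ja_i^{p_e}a_j^{-1}=a_i^{q_e}\text{ for each edge $e$ from $j$ to $i$}\,\bigr\rangle
\]
is weakly amenable, with $\Lambda(G)=1$.
\end{thm}

\begin{proof}
If $\Gamma$ is connected and has an edge, then $G=G(\cG_\Gamma)$, and the result follows from Proposition \ref{unroll} and Theorem \ref{square}. In general, $G$ is a free product of such groups and of copies of $\Z$, and we use \cite{RX}.
\end{proof}

When $\Gamma$ is a cycle, this covers the generalized Higman groups on at least five generators considered in \cite{HH}. In particular we have the following

\begin{cor}\label{higman}
For every $n\geq5$, the Higman group $H_n$ is weakly amenable and $\Lambda(H_n)=1$. Its reduced C$^\ast$-algebra has the completely contractive approximation property, and its von Neumann algebra has the weak$^\ast$ completely contractive approximation property.
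\end{cor}

\begin{proof}
Take for $\Gamma$ an oriented cycle of length $n$, with $p_e=1$ and $q_e=2$. The two operator algebraic statements are equivalent to $\Lambda(H_n)=1$ (see \cite{Ha}, or \cite{BO}, Section 12.3).
\end{proof}

\begin{remark}
\emph{The exclusion of $4$-cycles is used only to construct the trees $R_J$. For $H_4$, the set $J_{x,y}(g)$ can consist of all four vertices of $\Gamma$, and the proof of Lemma \ref{section} breaks down. We do not know whether $H_4$ is weakly amenable. Our multipliers need not be positive definite, and we make no claim about the Haagerup property.}
\end{remark}

\end{document}
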